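\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\DE}{\Delta^{\mathrm{num}}_E}

\title[Polygons of Newton--Okounkov type: a short proof]{Polygons of Newton--Okounkov type on irreducible holomorphic symplectic manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denisi attached to a big $\R$-divisor $D$ and a prime divisor $E$ on a projective irreducible holomorphic symplectic manifold $X$ a plane region $\DE(D)$, and proved that it is a convex polygon of area $q_X(P(D))/2$. We deduce this theorem from the basic properties of the divisorial Zariski decomposition by linear algebra. The region is cut into finitely many trapezia, whose areas form a telescoping sum. The argument involves no birational models, base loci, restricted volumes, derivatives or chamber decompositions.
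\end{abstract}

\maketitle

\noindent\textbf{Conventions.} We work over $\mathbf{C}$. Divisors have real coefficients unless otherwise stated, and $G\leq G'$ means that $G'-G$ is effective.

\section{Introduction}

Newton--Okounkov bodies, developed by Lazarsfeld--Musta\c{t}\u{a} \cite{LM} and Kaveh--Khovanskii \cite{KK}, turn the volume of a divisor into a Euclidean volume. A big divisor $D$ on a projective variety of dimension $d$, together with an admissible flag, determines a convex body $\Delta(D)\subset\R^d$ of volume $\vol(D)/d!$. On a smooth surface this body can be read off from the Zariski decompositions of the divisors $D-tC$, where $C$ is the curve in the flag \cite[Theorem 6.4]{LM}. K\"uronya--Lozovanu--Maclean showed that it is then a polygon \cite[Theorem B]{KLM}.

Denisi \cite{Den} carried the surface picture over to irreducible holomorphic symplectic (IHS) manifolds, that is, to simply connected compact K\"ahler manifolds whose holomorphic $2$-forms are the multiples of one symplectic form. Let $X$ be a projective IHS manifold of dimension $2n$. The place of the intersection form is taken by the Beauville--Bogomolov--Fujiki form $q_X$, which satisfies $\int_X\alpha^{2n}=c_X\,q_X(\alpha)^n$ for a constant $c_X>0$. By work of Boucksom \cite{Bou}, a pseudo-effective divisor $D$ has a divisorial Zariski decomposition $D=P(D)+N(D)$, which is orthogonal for $q_X$.

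Given a prime divisor $E$, put $D_t:=D-tE$. Let $\nu_E(D)$ be the coefficient of $E$ in $N(D)$, and let $\mu_E(D)$ be the largest $t$ for which $D_t$ is pseudo-effective. Define
\[
\DE(D):=\left\{(t,y)\in\R^2 \;\middle|\; \nu_E(D)\leq t\leq\mu_E(D),\ \ 0\leq y\leq q_X(P(D_t),E)\right\}.
\]
Our purpose is to give a short proof of the main theorem of \cite{Den}.

\begin{maintheorem}[Denisi]\label{thm:main}
Let $D$ be a big $\R$-divisor and $E$ a prime divisor on a projective IHS manifold $X$ of dimension $2n$. Then $\DE(D)$ is a two-dimensional convex polygon of area $q_X(P(D))/2$. Consequently, for every admissible flag on $X$,
\[
2^nc_X\left(\vol_{\R^2}\DE(D)\right)^n=c_X\,q_X(P(D))^n=\vol_X(D)=(2n)!\,\vol_{\R^{2n}}\Delta(D).
\]
\end{maintheorem}

\begin{rmk}\label{rmk:convention}
In \cite{Den} the range of $t$ starts at $0$, and when $\nu:=\nu_E(D)$ is positive, $D$ is first replaced by $D-\nu E$ (see Section 4 there). The result is our polygon translated by $(-\nu,0)$. Starting at $0$ without this replacement would attach the segment $[0,\nu]\times\{0\}$ to the polygon. This preserves the area but not convexity; see Example \ref{ex:segment}.
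\end{rmk}

The original proof finds the area through the geometry of $X$ in dimension $2n$. It passes to a birational model on which the positive part is nef \cite{MZ}, and uses \cite{ELMNP,Mat} to express $q_X(P(D_t),E)$ by a restricted volume. It then integrates with the help of the differentiability of the volume \cite{LM}. It also relies on a description of augmented base loci \cite{DO} and, for the shape of the region, on the decomposition of the big cone into Boucksom--Zariski chambers \cite{Den21}.

We need none of these steps. One inequality, the convexity of $t\mapsto N(D_t)$, shows both that the region is convex and that only finitely many prime divisors are involved. The region then splits into finitely many trapezia, and by orthogonality the one lying over $[a,b]$ has area
\[
\tfrac12\,q_X(P(D_a))-\tfrac12\,q_X(P(D_b)).
\]
Adding these areas proves the theorem. Beyond general facts on big divisors, we quote only Theorem \ref{thm:Bou} and formulas \eqref{eq:vol} and \eqref{eq:LM} below. All three are also quoted in \cite{Den}, and none concerns the variation of the decomposition. The same argument yields the global cone of \cite{Den} (Corollary \ref{cor:cone}) and a closed formula for the Minkowski decompositions found there (Proposition \ref{prop:mink}).

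The ingredients have precedents on surfaces. Lemma \ref{lem:min} is Zariski's minimality property \cite{Zar}, proved by the usual separation of signs (compare \cite{BCK}), and the convexity of the negative part is in \cite{Bou}. The argument for Lemma \ref{lem:nu}, and the idea of controlling the supports from the end of the segment, come from \cite[Proposition 2.1]{KLM}; see also \cite[Section 4.1]{CPW}. The trapezium identity is a finite-difference form of the formula for the derivative of the volume on a surface, which Deng \cite[Section 3.1]{Deng} proved by orthogonal projection and used to compute the area of transcendental Okounkov bodies. What we add is a way of combining these ideas that refers only to the form $q_X$. It also dispenses with the continuity of the Zariski decomposition, which is used in \cite{KLM}, \cite{Deng} and \cite{Den}.

\section*{Organisation of the paper}
\begin{enumerate}
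\item Section \ref{sec:prelim} states the quoted results and proves the minimality of the negative part.
\item Section \ref{sec:polygons} proves Theorem \ref{thm:main} and deduces the existence of the global cone.
\item Section \ref{sec:mink}, on which Theorem \ref{thm:main} does not depend, treats Minkowski sums.
\item Section \ref{sec:ex} works out two examples.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

We fix a projective IHS manifold $X$ of dimension $2n$, and write $q$ both for $q_X$ and for the associated bilinear form. The pseudo-effective cone $\overline{\mathrm{Eff}(X)}\subset N^1(X)_\R$ is closed and convex, contains no line, and has the big cone as its interior. So if $D$ is pseudo-effective, the $t\geq0$ with $D_t$ pseudo-effective form a compact interval $[0,\mu_E(D)]$, and $D_{\mu_E(D)}$ is not big.

\subsection{Divisorial Zariski decompositions}

\begin{defn}
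A divisor $M$ is \emph{$q$-nef} if $q(M,F)\geq0$ for all prime divisors $F$. An \emph{exceptional block} is a finite, possibly empty, set of prime divisors whose Gram matrix for $q$ is negative definite. An equality $D=P+N$ is a \emph{Zariski decomposition} if
\begin{enumerate}
\item $P$ is $q$-nef;
\item $N$ is effective and its components form an exceptional block;
\item $q(P,F)=0$ for every component $F$ of $N$.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Proposition 4.2, Theorems 4.5 and 4.8]{Bou}}]\label{thm:Bou}
\leavevmode
\begin{enumerate}
\item[(a)] Distinct prime divisors $F,F'$ on $X$ satisfy $q(F,F')\geq0$.
\item[(b)] Every pseudo-effective divisor $D$ on $X$ has a Zariski decomposition $D=P(D)+N(D)$, with $P(D)$ pseudo-effective.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:min}
Let $D=P+N$ be a Zariski decomposition. If $D=M+G$ with $M$ $q$-nef and $G$ effective, then $N\leq G$.
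\end{lem}

\begin{proof}
Write $M-P=N-G=A-B$, where $A$ and $B$ are effective and have no common component. Then $A\leq N$, so $q(P,A)=0$. Hence $q(A)=q(M,A)+q(B,A)\geq0$, by Theorem \ref{thm:Bou}(a). The components of $A$ lie in an exceptional block, so $A=0$.
\end{proof}

In particular, Zariski decompositions are unique. Taking $M=aP(D)+bP(D')$ in the lemma, we also get
\begin{equation}\label{eq:convex}
N(aD+bD')\leq aN(D)+bN(D')
\end{equation}
for pseudo-effective divisors $D,D'$ and real numbers $a,b\geq0$.

\subsection{Volumes}

By \cite[Proposition 4.12]{Bou}, every pseudo-effective divisor $D$ satisfies
\begin{equation}\label{eq:vol}
\vol_X(D)=\int_XP(D)^{2n}=c_X\,q(P(D))^n.
\end{equation}
Thus $q(P(D))=0$ if and only if $D$ is not big. This consequence is all that we use to study the polygon and its area.

For a big divisor $D$ and any admissible flag, one has
\begin{equation}\label{eq:LM}
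\vol_X(D)=(2n)!\,\vol_{\R^{2n}}\Delta(D).
\end{equation}
This is \cite[Theorem A]{LM} for integral divisors. It extends by homogeneity and continuity to real ones, whose bodies are the fibres of the convex cone of \cite[Theorem B]{LM}. We use it only as the last equality of Theorem \ref{thm:main}.

\section{Polygons of Newton--Okounkov type}\label{sec:polygons}

Fix a pseudo-effective divisor $D$ and a prime divisor $E$. Put $\nu:=\nu_E(D)$ and $\mu:=\mu_E(D)$. For $t\in[0,\mu]$ set
\[
P_t:=P(D_t),\qquad N_t:=N(D_t),\qquad h(t):=q(P_t,E)\geq0.
\]

\begin{lem}\label{lem:nu}
We have $\nu\leq\mu$ and $P_\nu=P(D)$. For $t\in[0,\mu]$, the divisor $E$ is a component of $N_t$ if and only if $t<\nu$.
\end{lem}

\begin{proof}
For $0\leq t\leq\nu$, the divisor $D_t=P(D)+(N(D)-tE)$ is pseudo-effective, and this is its Zariski decomposition. That proves everything except ``only if''. If $E$ is a component of $N_t$, then $P_t+(N_t+tE)$ is the Zariski decomposition of $D$, so $\nu>t$.
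\end{proof}

\begin{prop}\label{prop:concave}
The components of the divisors $N_t$, for $t\in[\nu,\mu]$, all lie in one finite set $T$. The function $h$ is concave on $[\nu,\mu]$.
\end{prop}

\begin{proof}
By \eqref{eq:convex}, the coefficient $a_F(t)$ of a prime divisor $F$ in $N_t$ is a non-negative convex function on $[\nu,\mu]$. It is identically zero if it vanishes at both ends, so we may take for $T$ the set of components of $N_\nu+N_\mu$. Now
\[
h(t)=q(D,E)-t\,q(E)-\sum_{F\in T}a_F(t)\,q(F,E).
\]
Lemma \ref{lem:nu} gives $E\notin T$, so every $q(F,E)$ in the sum is non-negative, and $h$ is concave.
\end{proof}

For an exceptional block $S$, let $\pi_S$ be the orthogonal projection onto $S^\perp$. That is, $\pi_S(G)$ is the divisor which is $q$-orthogonal to $S$ and differs from $G$ by a linear combination of members of $S$. The Gram matrix of $S$ is invertible, so $\pi_S$ is a well-defined linear map.

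\begin{prop}\label{prop:pieces}
There are numbers $\nu=t_0<\dots<t_k=\mu$ and exceptional blocks $S_1,\dots,S_k$ such that $P_t=\pi_{S_i}(D_t)$ for all $t\in[t_{i-1},t_i]$.
\end{prop}

\begin{proof}
For each of the finitely many exceptional blocks $S\subset T$, set
\[
I_S:=\left\{t\in[\nu,\mu]\;\middle|\;\pi_S(D_t)\text{ is $q$-nef and }D_t-\pi_S(D_t)\text{ is effective}\right\}.
\]
This set is defined by non-strict affine inequalities in $t$, so it is a closed interval, possibly empty or a point. For $t\in I_S$ we have $P_t=\pi_S(D_t)$, by uniqueness of the Zariski decomposition. Every $t\in[\nu,\mu]$ lies in some $I_S$: take for $S$ the set of components of $N_t$. Now subdivide $[\nu,\mu]$ at the endpoints of all the $I_S$. Each closed piece is contained in any $I_S$ that contains its midpoint.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Propositions \ref{prop:concave} and \ref{prop:pieces}, the non-negative function $h$ is concave on $[\nu,\mu]$ and affine on each $[t_{i-1},t_i]$. So $\DE(D)$ is a convex polygon, made of $k$ possibly degenerate trapezia.

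Let $[a,b]=[t_{i-1},t_i]$. Then $P_a-P_b=(b-a)\,\pi_{S_i}(E)$, and $P_a+P_b$ is orthogonal to $S_i$. Therefore
\begin{equation}\label{eq:trapezium}
q(P_a)-q(P_b)=q(P_a+P_b,\,P_a-P_b)=(b-a)\,q(P_a+P_b,\,E)=(b-a)\bigl(h(a)+h(b)\bigr).
\end{equation}
The right-hand side is twice the area of the trapezium over $[a,b]$. Summing over $i$, we find
\[
2\,\vol_{\R^2}\DE(D)=q(P_\nu)-q(P_\mu)=q(P(D)),
\]
because $P_\nu=P(D)$ and $D_\mu$ is not big. As $D$ is big, this number is not zero, so the polygon is two-dimensional. The remaining equalities are \eqref{eq:vol} and \eqref{eq:LM}.
\end{proof}

Letting $D$ vary, we recover \cite[Theorem 2]{Den}.

\begin{cor}\label{cor:cone}
There is a convex cone in $N^1(X)_\R\times\R^2$ whose fibre over each big class $\zeta$ is $\DE(\zeta)$.
\end{cor}

\begin{proof}
By uniqueness, the negative part is homogeneous and depends only on the numerical class. Let $K$ be the set of pseudo-effective classes $\xi$ with $\nu_E(\xi)=0$. By \eqref{eq:convex} and Theorem \ref{thm:Bou}(a), $K$ is a convex cone, and the homogeneous function $q(P(\xi),E)=q(\xi,E)-q(N(\xi),E)$ is concave on it. Hence
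\[
\left\{(\zeta,t,y)\;\middle|\;t\geq0,\ \ \zeta-t[E]\in K,\ \ 0\leq y\leq q(P(\zeta-t[E]),E)\right\}
\]
is a convex cone. It has the required fibres by Lemma \ref{lem:nu}.
\end{proof}

\section{Minkowski decompositions}\label{sec:mink}

In this section the prime divisor $E$ is big. Then $q(E)\geq0$, since otherwise $P(E)=0$. So $E$ is $q$-nef and belongs to no exceptional block, and $\nu_E$ vanishes identically.

For an exceptional block $S$, put $E_S:=\pi_S(E)$. Up to scaling, these $\Q$-divisors are the ones used by \L{}uszcz-\'Swidecka--Schmitz \cite{LS} on surfaces, and in \cite[Section 5]{Den}, to decompose the polygons recursively. Proposition \ref{prop:pieces} gives the coefficients directly.

\begin{prop}\label{prop:mink}
Each $E_S$ is big and $q$-nef. If $D$ is big and $\ell_i:=t_i-t_{i-1}$, in the notation of Proposition \ref{prop:pieces}, then
\[
P(D)=P_\mu+\sum_{i=1}^k\ell_iE_{S_i},\qquad \DE(D)=\DE(P_\mu)+\sum_{i=1}^k\ell_i\,\DE(E_{S_i}).
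\]
\end{prop}

\begin{proof}
Write $E_S=E+A-B$, with $A$ and $B$ effective, supported on $S$, and without common components. From $q(E_S,B)=0$ we get $q(B)=q(E+A,B)\geq0$, so $B=0$. Thus $E_S=E+A$ is big. It is orthogonal to $S$ and pairs non-negatively with all other prime divisors, so it is $q$-nef. The first formula is the sum of the equalities $P_{t_{i-1}}-P_{t_i}=\ell_iE_{S_i}$.

Since $E$ is big, $\mu_E$ vanishes on pseudo-effective divisors that are not big. In particular $\DE(P_\mu)=\{0\}\times[0,h(\mu)]$. For $0\leq t\leq1$, the Zariski decomposition of $E_S-tE$ is $(1-t)E_S+tA$, and at $t=1$ this divisor is not big. So $\DE(E_S)$ is the triangle with vertices $(0,0)$, $(1,0)$ and $(0,m_S)$, where $m_S:=q(E_S,E)$.

By the first paragraph, $h$ has slope $-m_{S_i}$ on $[t_{i-1},t_i]$. The anticlockwise edge vectors of a Minkowski sum of convex polygons are those of the summands, with vectors of the same direction added together. Hence both sides of the second formula have the edge vectors
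\[
(\mu,0),\qquad(0,h(\mu)),\qquad\ell_i(-1,m_{S_i})\quad(1\leq i\leq k),\qquad(0,-h(0)),
\]
up to such merging. Both have their lower left corner at the origin, so they are equal.
\end{proof}

\begin{rmk}
Suppose that $\overline{\mathrm{Eff}(X)}$ is rational polyhedral. By \eqref{eq:convex}, every prime divisor of negative square occurs in the negative part of one of its generators, so there are finitely many $E_S$. The dual cone, which consists of the $q$-nef classes, has finitely many rational generators $M_j$.

If $D$ is a big $\Q$-divisor, then $\mu$ is rational and each $I_S$ is defined by finitely many rational inequalities, so the $\ell_i$ are rational. The class of $P_\mu$ is then a non-negative rational combination of those $M_j$ that are not big, and for these $\DE(M_j)=\{0\}\times[0,q(M_j,E)]$. So these $M_j$ and the $E_S$ form one finite set that decomposes every such $P(D)$ and $\DE(D)$ with rational coefficients. This is \cite[Theorem 3]{Den}, provided that ``movable'' is read as ``$q$-nef'', that is, as lying in the closed movable cone.
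\end{rmk}

\section{Examples}\label{sec:ex}

We take the setting of \cite[Example 6.1]{Den}: $X$ is the Hilbert square of a K3 surface of degree $2$ and Picard number $1$. The space $N^1(X)_\R$ has an orthogonal basis $H,\delta$, with $q(H)=2$ and $q(\delta)=-2$. The cone $\overline{\mathrm{Eff}(X)}$ is spanned by $H-\delta$ and $\delta$, and the exceptional divisor $F$ of the Hilbert--Chow morphism has class $2\delta$.

\begin{ex}
Let $D=3H-F$, and let $E$ be a general member of $|H-\delta|$. Then $\nu=0$ and $\mu=3$, with $I_\emptyset=[0,2]$ and $I_{\{F\}}=[2,3]$. The classes of $P_0,P_2,P_3$ are $3H-2\delta$, $H$ and $0$, with squares $10$, $2$ and $0$. By \eqref{eq:trapezium} the two pieces have areas $4$ and $1$. This agrees with the polygon drawn in \cite{Den}, for which $h(t)=\min\{2,\,6-2t\}$.
\end{ex}

\begin{ex}\label{ex:segment}
Let $D=H+F$ and $E=F$. Then $\nu=1$ and $\mu=3/2$, and $h(t)=\max\{0,\,8(t-1)\}$ on $[0,3/2]$. The polygon is the triangle with vertices $(1,0)$, $(3/2,0)$ and $(3/2,4)$, of area $1=q(H)/2$. The function $h$ is not concave on the whole of $[0,\mu]$, so one of the two normalisations in Remark \ref{rmk:convention} is necessary.
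\end{ex}

\end{document}
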